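\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Maximal hypersurfaces near conformal infinity]{Maximal hypersurfaces near conformal infinity of asymptotically anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chru\'sciel and Galloway asked whether a maximal hypersurface which ends on a smooth spacelike cut of the conformal boundary of an asymptotically anti-de Sitter spacetime can become null at infinity. We prove that it cannot. Without field equations or energy conditions, a spacelike hypersurface of constant mean curvature is uniformly spacelike at a boundary point if and only if its cut is. In particular, every maximal hypersurface with a smooth spacelike cut meets the boundary orthogonally and is polyhomogeneous. Under the timelike convergence condition, we also prove that an acausal cut, with no regularity assumed, bounds at most one hypersurface of a given constant mean curvature. If the Wheeler--DeWitt patch of the cut has compact closure or admits barriers, these hypersurfaces exist and foliate the patch.
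\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

In \cite{CG}, Chru\'sciel and Galloway studied maximal hypersurfaces which end on a smooth spacelike cut of the conformal boundary of an asymptotically anti-de Sitter spacetime. They showed that if such a hypersurface is uniformly spacelike at infinity, then it meets the boundary orthogonally and has a polyhomogeneous expansion, and hence a renormalized volume. Their uniqueness theorem rests on the same hypothesis, which their general existence theorems do not supply. They single out as the key remaining question ``to show that asymptotically null maximal hypersurfaces do not exist, or to construct a counterexample''.

We will answer this question, and then treat cuts with no regularity. Let $X$ be a compact connected manifold of dimension $n\ge2$ with nonempty boundary. Put $\ol M=\R\times X$, $\cI=\R\times\p X$ and $M=\ol M\setminus\cI$, and let $t$ be the coordinate on $\R$. The spacetime metric on $M$ is
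\begin{equation}\label{e-metric}
g=\Omega^{-2}\bar g .
\end{equation}
Here $\bar g$ is a smooth Lorentz metric on $\ol M$ for which $dt$ and $\p_t$ are timelike, with $\p_t$ future directed. The function $\Omega$ is smooth on $\ol M$ and positive on $M$, and $\Omega=0$, $\bar g(d\Omega,d\Omega)=1$ on $\cI$. No field equations are imposed, and the conformal structure of $\cI$ is arbitrary.

A \emph{cut} $\cC\subset\cI$ is the graph $t=f$ of a continuous function on $\p X$. It is \emph{acausal} if no two of its points are joined by a causal curve in $\ol M$. A \emph{slice} $\Sigma$ is the graph $t=u$ of a continuous function on $X$ which is smooth, with spacelike graph, over the interior of $X$. It \emph{spans} $\cC$ if $u=f$ on $\p X$. Its mean curvature is $H=\frac1n\Div N$, where $N$ is the future unit normal with respect to $g$. We abbreviate constant mean curvature to CMC.

A set is \emph{uniformly spacelike at} $z$ if, in local coordinates, every limiting direction of its chords with both ends tending to $z$ is spacelike for $\bar g$. For a slice, this means that the tilt factor $-g(T,N)$ is bounded near $z$, where $T$ is the future unit normal of the level sets of $t$. Our main result is:

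\begin{thm}\label{t-main}
Let $\Sigma$ be a slice of constant mean curvature $H\in\R$ which spans a cut $\cC$, and let $z\in\cC$.
\begin{enumerate}
\item[(i)] $\Sigma$ is uniformly spacelike at $z$ if and only if $\cC$ is uniformly spacelike at $z$.
\item[(ii)] If $\cC$ is $C^1$ and spacelike near $z$, then near $z$ the slice $\Sigma$ is $C^1$ and spacelike up to $\cI$. Its future $\bar g$-unit normal satisfies $\bar N(\Omega)=-H$ along $\cC$.
\item[(iii)] If $\cC$ is smooth and spacelike and $H=0$, then $\Sigma$ meets $\cI$ orthogonally, is $C^n$ up to $\cI$, and is polyhomogeneous.
\end{enumerate}
\end{thm}

The proofs of (i) and (ii) only use a neighborhood of $z$. In (iii), we verify the hypotheses of the regularity theorem of \cite{CG}.

For uniqueness we assume the \emph{timelike convergence condition}: $\Ric(V,V)\ge0$ for all timelike $V$. It holds in vacuum with a negative cosmological constant. Nothing is assumed about the tilt, the curvature or the completeness of the slices.

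\begin{thm}\label{t-unique}
Assume the timelike convergence condition. For $i=1,2$, let $t=u_i$ be a slice of constant mean curvature $H_i$ which spans an acausal cut $t=f_i$. If $f_1\le f_2$ and $H_1\ge H_2$, then either $u_1\equiv u_2$ or $u_1<u_2$ in the interior of $X$. In particular, an acausal cut is spanned by at most one slice of a given constant mean curvature.
\end{thm}

A smooth spacelike cut which bounds a slice is automatically acausal, by Lemma \ref{l-causal} below.

As observed in \cite{CG}, existence requires some global hypothesis. The \emph{Wheeler--DeWitt patch} of a cut $\cC=\{t=f\}$ is
\[
\cW=M\setminus\bigl(J^+(\cC)\cup J^-(\cC)\bigr).
\]
We say that $\cC$ \emph{admits barriers for} $H$ if there are smooth functions $b_-<b_+$ on $X$ with the following properties. Their graphs are spacelike for $\bar g$, and $b_-<f<b_+$ on $\p X$. At its points in $\cW$, the graph of $b_+$ has mean curvature less than $H$. At its points in $\cW$, the graph of $b_-$ has mean curvature greater than $H$. If $\cW$ has compact closure in $\ol M$, then constants $b_\pm$ with $|b_\pm|$ large serve for every $H$. For black holes, see Remark \ref{r-bh}.

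\begin{thm}\label{t-exist}
An acausal cut which admits barriers for $H$ is spanned by a slice of constant mean curvature $H$.
\end{thm}

\begin{cor}\label{c-foliation}
Assume the timelike convergence condition.
\begin{enumerate}
\item[(i)] If an acausal cut $\cC$ admits barriers for every $H$, then each point of $\cW$ lies on exactly one CMC slice spanning $\cC$, and $-H$ is a continuous time function on $\cW$.
\item[(ii)] Let $f_s$, with $s$ in an open interval, be a continuous and strictly increasing family of acausal cuts which admit barriers for $0$. Then the maximal slices spanning them are disjoint, depend continuously on $s$, and fill an open subset of $M$.
\end{enumerate}
\end{cor}

Maximal hypersurfaces in this setting were first constructed by Akutagawa \cite{Aku}, under a global barrier condition. Li and Shi \cite{LS} obtained a perturbative result. The closest earlier work is \cite{CG}, where existence is proved for smooth cuts, assuming barriers or compactness. In anti-de Sitter space itself, rough boundaries were treated by Bonsante and Schlenker \cite{BS}, by Seppi, Smith and Toulisse \cite{SST}, and by Trebeschi \cite{Tre}, using the global geometry of the model. The last two papers allow null segments in the boundary and prove completeness. We do not consider existence or uniqueness for cuts containing null segments, nor completeness when the cut is not uniformly spacelike. Existence and uniqueness of the maximal slice underlie Witten's description of the phase space of gravity \cite{Wit}. Foliations as in Corollary \ref{c-foliation}(ii) are used in \cite{CEJN} to study holographic complexity. For a recent use of the boundary expansion of maximal slices, see \cite{GKW}.

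The idea behind Theorem \ref{t-main} is taken from Tam's work \cite{Tam} on null infinity of the Schwarzschild spacetime, which builds on Andersson and Iriondo \cite{AI}. Tam fits to the cut a foliation whose leaves all end on it, and confines the solution between two leaves. Bartnik's estimate \cite{B84} then bounds the tilt factor, and regularity at infinity follows. There the parameter of the foliation stays in a compact range, and the solution is confined because of the way it is constructed. To confine an \emph{arbitrary} solution, we need a foliation which is controlled all the way to its null limit. We use the cones, in normal coordinates, with vertex at a point of the cut. The Gauss lemma gives an estimate of their mean curvature which is uniform as they approach the light cone.

Theorem \ref{t-unique} starts from the classical argument with a longest geodesic between two slices \cite{BF}. Such a geodesic need not exist here, so we maximize length for the metric $\Omega^{2\e}g$. The weight plays the part of the penalization in the Omori--Yau maximum principle, but it requires no information on the geometry of the slices.

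In \S\ref{s-prelim} we collect causal facts and introduce the foliation. The estimates are proved in \S\ref{s-est}, and Theorem \ref{t-main} in \S\ref{s-reg}. Theorem \ref{t-unique} is proved in \S\ref{s-unique}. Theorem \ref{t-exist} and Corollary \ref{c-foliation} are proved in \S\ref{s-exist}.

\section{Conformal infinity and a foliation}\label{s-prelim}

\subsection{Conformal infinity}

If $\hat g=e^{2\psi}g$, then
\begin{align}
\hat H&=e^{-\psi}(H+N\psi),\label{e-conf-H}\\
\widehat{\Ric}&=\Ric-(n-1)(\nabla^2\psi-d\psi\otimes d\psi)-\bigl(\Box\psi+(n-1)g(d\psi,d\psi)\bigr)g.\label{e-conf-Ric}
\end{align}
In particular, with bars denoting quantities computed from $\bar g$,
\begin{equation}\label{e-H}
H=\Omega\bar H-\bar N(\Omega).
\end{equation}

The mean curvature of a spacelike graph is a quasilinear elliptic operator in $u$. If two such graphs touch at an interior point, the mean curvature of the lower one is at most that of the upper one at that point. If, in addition, the reverse inequality holds nearby, then the graphs coincide nearby, by the strong maximum principle. In a compact part of $M$, a bound for the tilt factor makes the operator uniformly elliptic. Then \cite[Theorem 13.6]{GT} and the Schauder estimates give interior bounds for all derivatives of a CMC graph. We refer to these as the \emph{interior estimates}.

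\vskip .2cm
{\it Convention}: The letter $c$ stands for positive constants, whose value can change. ``Above'', ``below'' and ``vertical'' refer to $t$. Causal curves are Lipschitz and future directed, and they may run in $\cI$. For standard causality theory and variation formulas we refer to \cite{ON}.
\vskip .2cm

On a compact range of $t$, causal curves parametrized by $t$ are uniformly Lipschitz, and their uniform limits are causal. So the causal relation of $\ol M$ is closed, and the sets $J^+(p)\cap J^-(q)$ are compact.

Call a Lipschitz function $u$ on $X$ \emph{weakly spacelike} if $dt-du$ is causal at $(u(\xi),\xi)$ for almost every $\xi$. Since $\p_t$ is timelike, the covectors $a$ on $X$ for which $dt-a$ is causal form a bounded convex set at each point. Thus the Lipschitz constant of $u$ is bounded in terms of $\sup|u|$, and every slice is weakly spacelike.

\begin{lma}\label{l-causal}
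Let $u$ be a uniform limit of weakly spacelike functions, and let $\gamma$ be a causal curve.
\begin{enumerate}
\item[(i)] If $t-u\ge0$ at a point of $\gamma$, then the same holds at all later points. This is also true for $t-u>0$.
\item[(ii)] If both ends of $\gamma$ are on the graph of $u$, then $\gamma$ lies in the graph. If moreover the graph is a slice and $\gamma$ is not constant, then $\gamma$ lies in its cut.
\end{enumerate}
In particular, a slice which spans an acausal cut is acausal.
\end{lma}

\begin{proof}
Parametrize $\gamma$ by $t$ and put $w=(t-u)\circ\gamma$. We claim that $w'\ge-K|w|$, where $K$ depends only on a bound for $|t|$ and $|u|$. The metric is Lipschitz in $t$ and $\p_t$ is uniformly timelike. So if $V$ is causal at $(t,\xi)$ with $dt(V)=1$, then $V+K|t-t'|\p_t$ is future causal at $(t',\xi)$ for a suitable $K$. Take $V=\gamma'$ and $t'=u(\xi)$, and apply $dt-du$. This proves the claim if $u$ is $C^1$ and weakly spacelike.

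If $u$ is only weakly spacelike, mollify it in a chart, after a small inward translation if the chart meets $\p X$. By convexity, the inequality holds for the mollified functions up to an error tending to zero. Its integrated form passes to uniform limits, so the claim holds in general.

The claim gives (i), and (i) gives the first part of (ii). The second part holds because a spacelike hypersurface contains no causal curve.
\end{proof}

\subsection{A foliation by cones}\label{ss-cones}

Let $\Sigma$ be a slice spanning $\cC$ and let $z\in\cC$. Choose coordinates $\xi=(x,y)\in[0,\infty)\times\R^{n-1}$ on $X$, and replace $t$ by a positive multiple of $t$ plus an affine function of $\xi$, so that
\[
z=0,\qquad \cI=\{x=0\},\qquad \bar g(z)=\eta:=-dt^2+|d\xi|^2 .
\]
The vertical lines are unchanged, so $\Sigma$ is still a graph $t=u(\xi)$. Since $\Omega/x=1$ at $z$, we may replace $\Omega$ by $x$ and $\bar g$ by $x^2g$. Extend $\bar g$ smoothly across $x=0$. Put
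\[
B_\rho=\{|\xi|\le\rho,\ x\ge0\},\qquad B'_\rho=B_\rho\cap\{x=0\}.
\]
For small $\rho$ we have $|Du|\le2$ on $B_\rho$, so the graph over $B_\rho$ lies in $Q_\rho=[-2\rho,2\rho]\times B_\rho$. In these coordinates, $\Sigma$ is uniformly spacelike at $z$ exactly when $u$ has Lipschitz constant less than $1$ on some $B_\rho$. The same holds for $\cC$ with $B'_\rho$ in place of $B_\rho$.

For $\zeta\in B'_\rho$, let $(Z^0,Z)=(Z^0,Z^1,\dots,Z^n)$ be $\bar g$-normal coordinates centered at $(u(\zeta),\zeta)$. As frame we use the Gram--Schmidt orthonormalization of the coordinate frame, so they depend continuously on $\zeta$. Put $R=|Z|$. The cones
\begin{equation}\label{e-cones}
Z^0=vR,\qquad -1<v<1,
\end{equation}
foliate the exterior of the light cone of $(u(\zeta),\zeta)$, and all of them end at this point of the cut.

\vskip .2cm
{\it Notation}: In \S\S\ref{s-prelim}--\ref{s-reg}, the constants in $O(\cdot)$ do not depend on $\rho$, $\zeta$ or $v$.
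\vskip .2cm

At distance $O(\rho)$ from $z$, the Jacobian of $(Z^0,Z)$ with respect to $(t,\xi)$ is $I+O(\rho)$. Hence
\begin{gather}
(Z^0,Z)=(t-u(\zeta),\xi-\zeta)+O(\rho)\,|(t-u(\zeta),\xi-\zeta)|,\label{e-Z}\\
dx=dZ^1+O(\rho),\qquad x=Z^1+O(\rho)(|Z^0|+R).\label{e-x}
\end{gather}

\section{Estimates on the foliation and the tilt factor}\label{s-est}

We first estimate the mean curvature of the cones \eqref{e-cones} and their translates. It is essential that $\rho_0$ below does not depend on $v$.

\begin{lma}\label{l-cone}
For each $\kappa\in(0,1)$ there is $\rho_0>0$ with the following property. Let $\rho\le\rho_0$, $\zeta\in B'_\rho$, $\frac12\le v<1$ and $F=Z^0-vR$. At every point of $Q_\rho$ where
\[
R>0,\qquad vR\le Z^0\le R,\qquad x\ge\kappa R,
\]
the level set of $F$ is spacelike, and its mean curvature with respect to $g$ is at most $-\frac{\kappa}{4n}(1-v^2)^{-1/2}$.
\end{lma}

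\begin{proof}
In the normal coordinates write $\bar g^{ab}=\eta^{ab}+k^{ab}$. At the points considered, $k=O(R^2)$ and $\p k=O(R)$. By the Gauss lemma, $k^{ab}\theta_b=0$ for $\theta=-Z^0dZ^0+R\,dR$. Put $\delta=1-v^2$ and $\beta=1-vZ^0/R$. Then
\[
dF=\beta\,dZ^0-\frac vR\,\theta,\qquad 0<\beta\le\delta,\qquad d\beta=O(R^{-1}).
\]
It follows that $E^2:=-\bar g(dF,dF)=\delta-\beta^2k^{00}$, and so
\begin{equation}\label{e-E}
E^2=\delta\,(1+O(R^2)),\qquad d(E^2)=\delta\,O(R).
\end{equation}
Thus the level set is spacelike if $\rho$ is small. Its future $\bar g$-unit normal is $\bar N=Y/E$, where
\[
Y=-\bar\nabla F=\p_{Z^0}+v\,\p_R-\beta k^{0a}\p_{Z^a}.
\]
The last term is $O(R^2)$ and its derivatives are $O(R)$. Also $d\log|\det\bar g|=O(R)$. Using \eqref{e-E} and \eqref{e-x}, we find
\begin{align*}
nE\bar H&=\Div_{\bar g}Y-\frac{Y(E^2)}{2E^2}=\frac{(n-1)v}{R}+O(R),\\
E\bar N(x)&=\frac{vZ^1}{R}+O(\rho)=\frac{vx}{R}+O(\rho).
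\end{align*}
By \eqref{e-H},
\[
EH=-\frac{vx}{nR}+O(\rho)\le-\frac{\kappa}{2n}+O(\rho).
\]
Together with \eqref{e-E}, this gives the assertion for small $\rho$.
\end{proof}

The next lemma is Bartnik's interior gradient estimate \cite{B84,B88}. We include his argument in the form that we need.

\begin{lma}\label{l-tilt}
Let $S$ be a smooth spacelike hypersurface without boundary, of constant mean curvature $H$, in a spacetime of dimension $n+1$. Let $\tau$ be a smooth function near $S$ with past directed timelike gradient. Put $\alpha=|g(\nabla\tau,\nabla\tau)|^{-1/2}$, $T=-\alpha\nabla\tau$ and $\nu=-g(T,N)$. Suppose that $S\cap\{\tau\ge0\}$ is compact, and that on this set
\[
\tau,\ \alpha,\ \alpha^{-1},\ |H|,\ \|\nabla^2\tau\|,\ \|\nabla T\|,\ \|\nabla^2T\|,\ \|\Ric\|\ \le\ \Lambda,
\]
where the norms are those of the Riemannian metric $g+2T^\flat\otimes T^\flat$. Then $\tau^k\nu\le2\Lambda^k$ on this set, for some $k=k(n,\Lambda)>0$.
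\end{lma}

\begin{proof}
Let $D$ and $\Delta$ be the gradient and Laplacian of $S$. Let $e_i$ be an orthonormal frame of $S$, and $A_{ij}=g(\nabla_{e_i}N,e_j)$. Then $\|e_i\|,\|N\|\le\sqrt2\,\nu$. The tangential part $T^\top=T-\nu N$ has $g(T^\top,T^\top)=\nu^2-1$. Differentiating $\nu$, and using the Codazzi equation $\Div A=\Ric(N,\cdot)$, we get
\begin{align*}
D_i\nu&=-g(\nabla_{e_i}T,N)-A(e_i,T^\top),\\
\Delta\nu&=\nu|A|^2-\Ric(N,T^\top)-\sum_ig(\nabla^2_{e_i,e_i}T,N)\\
&\quad-nH\,g(\nabla_NT,N)-2\sum_{i,j}A_{ij}\,g(\nabla_{e_i}T,e_j).
\end{align*}
If $\lambda$ is the largest absolute value of an eigenvalue of $A$, this gives
\[
|D\nu|\le\lambda\nu+c\nu^2,\qquad \Delta\nu\ge\nu|A|^2-c\nu^2|A|-c\nu^3 .
\]
Since $A$ has trace $nH$, we have $|A|^2\ge(1+\frac1n)\lambda^2-c$. Therefore $\Delta\nu\ge(1+\frac1{2n})|D\nu|^2/\nu-c\nu^3$, that is,
\[
\Delta\log\nu\ge\frac1{2n}|D\log\nu|^2-c\nu^2 .
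\]
Moreover $|D\tau|^2=\alpha^{-2}(\nu^2-1)$ and $|\Delta\tau|\le c\nu^2$. At a positive maximum of $\tau^k\nu$ we have $D\log\nu=-kD\tau/\tau$, and hence
\[
0\ge\Bigl(\frac{k^2}{2n}-k\Bigr)\frac{\nu^2-1}{\alpha^2\tau^2}-c\Bigl(1+\frac k\tau\Bigr)\nu^2 .
\]
As $\tau,\alpha\le\Lambda$, this forces $\nu\le2$ at the maximum once $k$ is large.
\end{proof}

\section{Regularity at conformal infinity}\label{s-reg}

In this section $\Sigma$ has constant mean curvature $H$, and we use the coordinates of \S\ref{ss-cones}. The first step is to confine $\Sigma$ between two leaves of \eqref{e-cones}, uniformly in the vertex.

\begin{lma}\label{l-trap}
If $\cC$ is uniformly spacelike at $z$, then there are $\rho_1>0$ and $v_1\in(0,1)$ such that
\begin{equation}\label{e-trap}
|u(\xi)-u(\zeta)|\le v_1|\xi-\zeta|\qquad\text{for all }\xi\in B_{\rho_1},\ \zeta\in B'_{\rho_1}.
\end{equation}
\end{lma}

\begin{proof}
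Let $\lambda<1$ be a Lipschitz constant for $u|_{\{x=0\}}$ near $0$. Put $\mu=(1+\lambda)/2$ and $\kappa=(1-\lambda)/8$. Let $\zeta\in B'_{\rho}$. We claim that if $\rho$ is small, then on the graph over $B_\rho$ we have $|Z^0|\le3R$ and
\begin{align}
|Z^0|&\le\mu R\quad\text{where }x\le\kappa R,\label{e-near}\\
|Z^0|&<R\quad\ \ \text{where }R>0.\label{e-far}
\end{align}
The bound $|Z^0|\le3R$ follows from $|Du|\le2$ and \eqref{e-Z}. Next, $|u(\xi)-u(\zeta)|\le\lambda|\xi-\zeta|+2x$. So \eqref{e-Z} gives $|Z^0|\le(\lambda+O(\rho))R+2x$, which implies \eqref{e-near}.

It remains to prove \eqref{e-far} at a point $p$ where $x>\kappa R$. Consider the radial $\bar g$-geodesic from $(u(\zeta),\zeta)$ to $p$, parametrized on $[0,1]$. By \eqref{e-x}, the derivative of $x$ along it is at least $(\kappa-O(\rho))R(p)>0$. So it stays in $\ol M$. If $|Z^0|\ge R$ at $p$, it is a causal curve between a point of $\cC$ and an interior point of $\Sigma$. This contradicts Lemma \ref{l-causal}(ii), and the claim follows.

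Fix such a $\rho$, no larger than the $\rho_0$ of Lemma \ref{l-cone}. The pairs $(\xi,\zeta)\in B_\rho\times B'_{\rho/2}$ with $|\xi|=\rho$ form a compact set. By \eqref{e-far}, there is $v\in[\mu,1)$ such that $|Z^0|\le vR$ at $(u(\xi),\xi)$ for all these pairs. Increase $v$ so that also
\begin{equation}\label{e-v}
\frac\kappa{4n}(1-v^2)^{-1/2}>|H| .
\end{equation}

Let $\zeta\in B'_{\rho/2}$, and suppose that $F=Z^0-vR$ has a positive maximum on the graph over $B_\rho$. At the maximum point we have $R>0$ and $|\xi|<\rho$. We also have $x>\kappa R$ by \eqref{e-near}, and $vR<Z^0<R$ by \eqref{e-far}. So $\Sigma$ touches a level set of $F$ from below at an interior point to which Lemma \ref{l-cone} applies. Then \eqref{e-v} gives $H<-|H|$, which is absurd.

Thus $Z^0\le vR$ on the graph over $B_\rho$. Reversing time, we get $|Z^0|\le vR$. Finally, apply \eqref{e-Z} with a radius $\rho_1\le\rho/2$ which is small compared with $1-v$. This gives \eqref{e-trap} with $v_1=(1+v)/2$.
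\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
(i) Since $\cC\subset\Sigma$, one implication is trivial. For the other, assume \eqref{e-trap}, and put $a=(1-v_1)/16$ and $v_2=v_1+8a<1$. Let $\xi_0=(r,y_0)$ be close to $0$, with $r>0$. Apply \eqref{e-trap} twice, with $\zeta$ the projection to $\{x=0\}$ of $\xi$ or of $\xi_0$. For $\xi=(x,y)\in B_{\rho_1}$ this yields
\[
u(\xi)-u(\xi_0)\le v_1|\xi-\xi_0|+2\min\{x,r\}.
\]
Define
\[
\tau=2a+\frac1r\Bigl(t-u(\xi_0)-v_2\sqrt{a^2r^2+|\xi-\xi_0|^2}\Bigr).
\]
After shrinking $\rho_1$, the gradient of $\tau$ is timelike on $Q_{\rho_1}$. At $p_0=(u(\xi_0),\xi_0)$ we have $\tau\ge a$ and $d\tau=dt/r$. On the graph over $B_{\rho_1}$,
\[
\tau\le2a+\frac1r\bigl(2\min\{x,r\}-8a|\xi-\xi_0|\bigr).
\]
If $x\le ar$, the right side is at most $4a-8a(1-a)<0$. If $|\xi-\xi_0|\ge r/a$, it is at most $2a+2-8<0$. So the part of the graph where $\tau\ge0$ is a compact subset of
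\begin{equation}\label{e-box}
\{x>ar,\quad |\xi-\xi_0|<r/a,\quad |t-u(\xi_0)|\le2r/a\}.
\end{equation}
For $\xi_0$ close to $0$, this set lies over the interior of $B_{\rho_1}$.

In the coordinates $r^{-1}(t-u(\xi_0),\,x,\,y-y_0)$, the set \eqref{e-box} and the function $\tau$ do not depend on $\xi_0$. On the closure of this set, $g$ converges smoothly to $x^{-2}\eta$ as $\xi_0\to0$. Hence Lemma \ref{l-tilt} applies with $\Lambda$ independent of $\xi_0$, and the tilt factor at $p_0$ is uniformly bounded. It follows that $|Du|\le v_3<1$ near $0$, which is (i).

(ii) We use a blow-up argument, of the kind familiar from the boundary regularity theory of minimal hypersurfaces in hyperbolic space \cite{HL}. Let $\xi_k=(r_k,y_k)\to0$ with $r_k>0$, and put
\[
u_k(x,y)=r_k^{-1}\bigl(u(r_kx,y_k+r_ky)-u(0,y_k)\bigr).
\]
By (i) and the interior estimates, a subsequence converges locally uniformly on $\{x\ge0\}$, and smoothly on $\{x>0\}$. The limit $u_\infty$ satisfies $|Du_\infty|\le v_3$, and its graph has mean curvature $H$ for the metric $x^{-2}\eta$. Since $\cC$ is $C^1$, the boundary of this graph is the linear subspace $T_z\cC$.

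Boosts in the variables $(t,y)$ are isometries of $x^{-2}\eta$. They preserve the class of graphs over $\{x\ge0\}$ with Lipschitz constant less than $1$. After a boost we may thus assume that $u_\infty(0,y)=0$.

Let $b=\sup u_\infty/x\in(-1,1)$, and choose $(x_j,y'_j)$ along which the supremum is approached. The functions $x_j^{-1}u_\infty(x_jx,y'_j+x_jy)$ solve the same equation with the same gradient bound. A subsequence converges to a solution which touches the plane $t=bx$ from below at $(x,y)=(1,0)$. By \eqref{e-H}, this plane has mean curvature $-b/\sqrt{1-b^2}$. Hence $H\le-b/\sqrt{1-b^2}$. In the same way, $H\ge-b'/\sqrt{1-b'^2}$ for $b'=\inf u_\infty/x$. These two inequalities give $b\le b'$, so $u_\infty=bx$.

Thus, in the original coordinates, the graph of $u_\infty$ is the unique spacelike hyperplane which contains $T_z\cC$ and has $\bar N(x)=-H$. Since $Du(\xi_k)=Du_k(1,0)$, the tangent planes of $\Sigma$ converge to this hyperplane at $z$. The argument applies at all points of $\cC$ near $z$, so $u$ is $C^1$ up to the boundary there. The boundary value of $\bar N(\Omega)=N(\log\Omega)$ does not depend on the choice of $\Omega$, and (ii) follows.

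(iii) Near $\cC$, choose the defining function $x$ so that $\bar g=x^2g$ takes the Fefferman--Graham form $dx^2+\gamma_x$; see \cite{GL}. Choose the time coordinate on $\cI$ so that $\cC=\{t=0\}$, with $dt$ and $\p_t$ timelike. By (ii), $\Sigma$ is near $\cC$ the graph of a $C^1$ function $u$ on $[0,x_0]\times\cC$, with $u=0$ and $Du=0$ at $x=0$. In this setting, \cite[Theorem 3.2]{CG} states the following: if the graph is maximal, and $u=O(x^{1+\e})$ and $|Du|_g=O(x^{1+\e})$ for some $\e>0$, then $u$ is $C^n$ up to $x=0$ and polyhomogeneous. Since $|Du|_g$ is comparable to $x|Du|$, it suffices to show that $u=O(x^2)$ and $Du=O(x)$.

Let $D$ be the connection of a product metric on $[0,x_0]\times\cC$, and let $h$ be the metric induced by $\bar g$ on the graph. With $E=|\bar g(dt-du,dt-du)|^{1/2}$, we have
\[
E\bar N(x)=\p_xu,\qquad nE\bar H=h^{ij}D_iD_ju-G,
\]
where $h^{ij}$ and $G$ are smooth functions of $(\xi,u,Du)$. So \eqref{e-H} becomes
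\[
\cL u:=h^{ij}D_iD_ju-\frac nx\,\p_xu=G .
\]
Here $h^{ij}$ and $G$ are continuous up to $x=0$, where $h^{xx}=1$. Because $n\ge2$, we have $\cL(x^2)=2h^{xx}-2n\le-1$ if $x_0$ is small. For large $K$, the functions $\pm u-Kx^2$ are strict subsolutions which are nonpositive at $x=0$ and at $x=x_0$. Hence $|u|\le Kx^2$. The interior $W^{2,p}$ estimate with $p>n$, on balls of radius $x/2$, now gives $|Du|\le cx$.
\end{proof}

\begin{rem}
The hypothesis on the cut cannot be dropped. In anti-de Sitter space, the graph of $f:\mathbb S^{n-1}\to\R$ is acausal if $|f(y)-f(y')|<\operatorname{dist}(y,y')$ for $y\ne y'$. Such an $f$ can be smooth and have $|\nabla f|=1$ at one point. The maximal slice given by Theorem \ref{t-exist} is then asymptotically null at that point, and only there.
\end{rem}

\section{Uniqueness}\label{s-unique}

In this section we assume the timelike convergence condition and put $\omega=\log\Omega$. Constants may depend on a fixed compact set $\cK\subset\ol M$.

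\begin{lma}\label{l-Ric}
For every future $g$-unit timelike vector $V$ at a point of $\cK\cap M$, we have
\begin{enumerate}
\item[(i)] $\Ric(V,V)\ge n-c\,\Omega$;
\item[(ii)] $\Box\omega+\nabla^2\omega(V,V)\ge(V\omega)^2-c-c(Vt)^2$, and $|g(d\omega,d\omega)|\le c$;
\item[(iii)] $|\nabla^2t(V,V)-2(V\omega)(Vt)|\le c(Vt)^2+c\,Vt$, and $|g(d\omega,dt)|\le c\,Vt$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $V/\Omega$ is a $\bar g$-unit timelike vector, we have $\Omega\le c\,Vt$. The components of $V$ in a smooth frame of $\ol M$ are also bounded by $c\,Vt$. For any function $\phi$,
\begin{equation}\label{e-hess}
\nabla^2\phi=\bar\nabla^2\phi+d\omega\otimes d\phi+d\phi\otimes d\omega-g(d\omega,d\phi)\,g .
\end{equation}
Taking $\phi=t$, and noting that $g(d\omega,dt)=\Omega\,\bar g(d\Omega,dt)$, we obtain (iii).

Put $P=\Omega^{-1}\bar\nabla^2\Omega$. We have $g(d\omega,d\omega)=\bar g(d\Omega,d\Omega)=1+O(\Omega)$. By \eqref{e-hess} and \eqref{e-conf-Ric},
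\begin{align*}
\nabla^2\omega&=P+d\omega\otimes d\omega-g(d\omega,d\omega)\,g,\\
\Box\omega&=\Omega\,\bar\Box\Omega-n\,\bar g(d\Omega,d\Omega)=-n+O(\Omega),\\
\Ric&=\ol{\Ric}+(n-1)P+(\Box\omega)\,g .
\end{align*}
The last formula and $\Ric(V,V)\ge0$ give $P(V,V)\ge-c-c(Vt)^2$. This proves (ii).

For (i), put $Q=\Ric+ng$. Let $e_0$ be the future unit normal of the level sets of $t$. The formulas above show that $Q=O(\Omega)$ in any $g$-orthonormal frame containing $e_0$. Write $V=\frac12(e^\vartheta l_++e^{-\vartheta}l_-)$, where $l_\pm=e_0\pm e_1$ and $e_1$ is a unit vector orthogonal to $e_0$. By continuity, $Q(l_\pm,l_\pm)=\Ric(l_\pm,l_\pm)\ge0$. Hence $Q(V,V)\ge\frac12Q(l_+,l_-)\ge-c\,\Omega$.
\end{proof}

\begin{lma}\label{l-second}
Let $\Sigma_1,\Sigma_2$ be slices of constant mean curvatures $H_1,H_2$, and let $\psi$ be smooth on $M$. Suppose that $\gamma$ maximizes $\int e^\psi ds$ among the causal curves in $M$ from $\Sigma_2$ to $\Sigma_1$, and that the maximum is positive. Parametrize $\gamma$ by $g$-arclength $s\in[0,L]$, and put $V=\dot\gamma$. Then
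\begin{equation}\label{e-geod}
\nabla_VV=-\nabla\psi-\dot\psi\,V,
\end{equation}
and
\begin{multline}\label{e-second}
\int_0^L\Bigl(\Ric(V,V)+\Box\psi+\nabla^2\psi(V,V)-g(d\psi,d\psi)-\Bigl(1+\frac n4\Bigr)\dot\psi^2\Bigr)ds\\
\le n(H_2-H_1).
\end{multline}
\end{lma}

\begin{proof}
The curve is a timelike geodesic of $\hat g=e^{2\psi}g$ which is orthogonal to both slices. This gives \eqref{e-geod}. Let $\hat s$ be the $\hat g$-arclength and $\hat V=e^{-\psi}V$. Sum the second variations of $\hat g$-length along the fields $\phi E_i$, where $E_1,\dots,E_n$ is a $\hat g$-parallel orthonormal frame normal to $\gamma$. We get
\[
\int\Bigl(n\Bigl(\frac{d\phi}{d\hat s}\Bigr)^2-\phi^2\,\widehat{\Ric}(\hat V,\hat V)\Bigr)d\hat s
+n\phi^2\hat H_2\big|_{s=0}-n\phi^2\hat H_1\big|_{s=L}\ge0 .
\]
Take $\phi=e^{\psi/2}$. By \eqref{e-conf-H}, this becomes
\[
\int_0^L\Bigl(\widehat{\Ric}(V,V)+n\ddot\psi-\frac n4\dot\psi^2\Bigr)ds\le n(H_2-H_1).
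\]
By \eqref{e-geod}, $\ddot\psi=\nabla^2\psi(V,V)-g(d\psi,d\psi)-\dot\psi^2$. Substituting this and \eqref{e-conf-Ric}, we obtain \eqref{e-second}.
\end{proof}

The term $(Vt)^2$ in Lemma \ref{l-Ric}(ii) has no a priori pointwise bound. The next lemma controls its integral along curves which are short for the compactified geometry.

\begin{lma}\label{l-short}
There is $\ell_0>0$ with the following property. Let $\gamma:[0,L]\to\cK\cap M$ be a future timelike curve, parametrized by $g$-arclength, which satisfies \eqref{e-geod} with $\psi=\e\omega$, where $0\le\e\le1$. Put
\[
\ell=\int_0^L\dot t\,ds,\qquad I=\int_0^L\dot t^2\,ds,\qquad J=\int_0^L\dot\omega^2\,ds .
\]
If $\ell\le\ell_0$, then $I\le c\,\ell^2(1+L^{-1}+J)$.
\end{lma}

\begin{proof}
By \eqref{e-geod}, $\ddot t=\nabla^2t(V,V)-\e\,g(d\omega,dt)-\e\,\dot\omega\,\dot t$. So Lemma \ref{l-Ric}(iii) gives $|\ddot t|\le2|\dot\omega|\,\dot t+c\,\dot t^2+c\,\dot t$. Since $\dot t$ is positive with mean value $\ell/L$,
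\[
I\le\ell\max\dot t\le\ell\Bigl(\frac\ell L+2\sqrt{IJ}+cI+c\ell\Bigr)
\le\frac{\ell^2}L+4\ell^2J+\Bigl(\frac14+c\ell\Bigr)I+c\ell^2 .
\]
Choose $\ell_0$ so that $c\ell_0\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-unique}]
It suffices to prove $u_1\le u_2$, since the strong maximum principle then gives the stated alternative. Suppose that $u_1>u_2$ somewhere. Let $\Sigma_i$ be the graph of $u_i$, and let $\Gamma$ be the set of causal curves in $\ol M$ from $\Sigma_2$ to $\Sigma_1$, constant curves included. By Lemma \ref{l-causal}, they lie in the compact set $\cK=\{u_2\le t\le u_1\}$. So $\Gamma$ is compact for uniform convergence.

\vskip .2cm
\noindent\underline{Step 1: Curves which approach $\cI$.}
Since $f_1\le f_2$, we have $\cK\cap\cI\subset\Sigma_1\cap\Sigma_2$. Both slices are acausal, so a curve in $\Gamma$ which meets $\cI$ is constant. Write $\ell(\gamma)$ for the increase of $t$ along $\gamma$. By compactness, for $\gamma_k\in\Gamma$,
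\begin{equation}\label{e-shrink}
\min_{\gamma_k}\Omega\to0\quad\text{implies}\quad\max_{\gamma_k}\Omega\to0\ \text{ and }\ \ell(\gamma_k)\to0 .
\end{equation}
By this and Lemma \ref{l-Ric}(i), there is $\delta>0$ with the following property:
\begin{equation}\label{e-delta}
\begin{gathered}
\text{if $\gamma\in\Gamma$ meets $\{0<\Omega\le\delta\}$, then $\Ric(V,V)\ge n/2$}\\
\text{for all unit timelike $V$ at points of $\gamma$.}
\end{gathered}
\end{equation}

Let $\Gamma_0$ consist of the curves of $\Gamma$ which lie in $M$. If $\gamma\in\Gamma_0$ lies in $\{\Omega\le\delta\}$, then its $g$-length is at most $\sqrt2\,\pi$. Indeed, the causal curves with the same endpoints form a compact subset of $\Gamma_0$, so there is a longest one. If its length is positive, it is a timelike geodesic to which \eqref{e-delta} applies. The bound is then the Lorentzian Myers theorem.

\vskip .2cm
\noindent\underline{Step 2: The weighted length has a maximum.}
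On $\Gamma_0$ put $L_\e(\gamma)=\int_\gamma\Omega^\e ds$, for $0\le\e\le1$. If $\e>0$, Step 1 shows that $L_\e(\gamma_k)\to0$ whenever $\min_{\gamma_k}\Omega\to0$. Length is upper semicontinuous, so $L_\e$ attains its maximum at some $\gamma_\e\in\Gamma_0$. Comparison with a fixed vertical segment from $\Sigma_2$ to $\Sigma_1$ shows that $L_0(\gamma_\e)\ge1/c$, uniformly in $\e$.

\vskip .2cm
\noindent\underline{Step 3: The maximizers do not approach $\cI$.}
Suppose that $\min_{\gamma_\e}\Omega\to0$ along a sequence $\e\to0$. Apply \eqref{e-second} to $\gamma_\e$ with $\psi=\e\omega$. By \eqref{e-delta} and Lemma \ref{l-Ric}(ii), in the notation of Lemma \ref{l-short},
\[
0\ge n(H_2-H_1)\ge\Bigl(\frac n2-c\e\Bigr)L+\e(1-c\e)J-c\e I .
\]
Here $L\ge1/c$, and $\ell\to0$ by \eqref{e-shrink}. So Lemma \ref{l-short} gives $I\le c\,\ell^2(1+J)$, and
\[
0\ge\Bigl(\frac n2-c\e\Bigr)L-c\e\ell^2+\e(1-c\e-c\ell^2)J .
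\]
The right side is positive for small $\e$, a contradiction.

Thus $\gamma_\e$ stays in a compact subset of $M$ as $\e\to0$, and a subsequence converges to some $\gamma_0\in\Gamma_0$. For every $\gamma\in\Gamma_0$,
\[
L_0(\gamma)=\lim L_\e(\gamma)\le\limsup L_\e(\gamma_\e)\le L_0(\gamma_0).
\]
So $L_0$ attains a positive maximum $d$.

\vskip .2cm
\noindent\underline{Step 4: The unweighted length has no maximum.}
Here we use a standard argument from the splitting theorems; compare \cite{Esch}. Let $\mathcal E\subset\Sigma_2\cap M$ be the set of initial points of curves in $\Gamma_0$ of length $d$. It is nonempty. It is closed in $\Sigma_2\cap M$, because $\Gamma$ is compact and a curve of $\Gamma$ which starts in $M$ belongs to $\Gamma_0$.

To see that $\mathcal E$ is open, let $\gamma$ be a maximizer. It is a geodesic normal to both slices, with no focal points of either slice in its interior. Move a small piece of $\Sigma_2$ forward, and a small piece of $\Sigma_1$ backward, by the distance $d/2$ along normal geodesics. This gives smooth spacelike hypersurfaces $S_2$ and $S_1$ through the midpoint of $\gamma$. By the Raychaudhuri equation, their mean curvatures satisfy
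\[
H_{S_2}\le H_2\le H_1\le H_{S_1}.
\]
No point of $S_2$ lies strictly below a point of $S_1$ on a vertical line, for otherwise $\Gamma_0$ would contain a curve longer than $d$. So $S_1$ touches $S_2$ from below, and they coincide near the midpoint. Hence all points of $\Sigma_2$ near the initial point of $\gamma$ belong to $\mathcal E$.

It follows that $\mathcal E=\Sigma_2\cap M$. Take a maximizer which starts in $\{\Omega\le\delta\}$. Then \eqref{e-delta}, and \eqref{e-second} with $\psi=0$, give $nd/2\le n(H_2-H_1)\le0$. This contradiction shows that $u_1\le u_2$.
\end{proof}

\section{Construction of CMC hypersurfaces}\label{s-exist}

We use Bartnik's solution of the Dirichlet problem, see \cite[\S4]{B84} and \cite[Theorem 4.1]{B88}, and compare Gerhardt \cite{Ger}.

\begin{thm}[Bartnik]\label{t-Dirichlet}
Let $S$ be a compact, acausal, smooth spacelike hypersurface with boundary in a globally hyperbolic spacetime. Suppose that its domain of dependence $D(S)$ has compact closure, and let $\Phi$ be a smooth function on the spacetime. Then there is an achronal hypersurface $S'\subset\ol{D(S)}$ with $\p S'=\p S$, which meets every inextendible timelike curve that meets $S$, and whose interior is smooth and spacelike with mean curvature $\Phi$.
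\end{thm}

We also need a version of the convergence theorem of \cite{B88} in which the boundary is at infinity.

\begin{lma}\label{l-compact}
Let $u_k$ be uniformly bounded weakly spacelike functions on $X$. Suppose that over each compact subset of the interior, for large $k$, the graph of $u_k$ is smooth and spacelike with constant mean curvature $H_k$, where $H_k\to H$. Suppose also that $u_k\to f$ on $\p X$, where the cut $\cC=\{t=f\}$ is acausal. Then a subsequence converges uniformly, and smoothly in the interior, to a slice of constant mean curvature $H$ which spans $\cC$.
\end{lma}

\begin{proof}
The $u_k$ are uniformly Lipschitz, so we may assume that $u_k\to u$ uniformly. Let $S_k$ and $S$ be the graphs over $X$. We claim that if $q\in S\cap M$ and $J^+(q)\cap S=\{q\}$, then near $q$ the convergence is smooth and $S$ is spacelike.

Let $U\subset M$ be a convex normal neighborhood of $q$, and let $U'$ be an open neighborhood of $q$ with compact closure in $U$. The causal relation is closed. So for a point $o$ slightly below $q$ on its vertical line, we have $J^+(o)\cap S\subset U'$, and then $J^+(o)\cap S_k\subset U'$ for large $k$. On the chronological future of $o$ in $U$, let $\sigma$ be the squared Lorentz distance from $o$ in $U$. Put $\tau=\sigma-\frac12\sigma(q)$. This function is smooth with timelike gradient. The sets $S_k\cap\{\tau\ge0\}$ are compact, and they lie in a fixed compact subset of the domain of $\tau$. Since $\tau(q)>0$, Lemma \ref{l-tilt} bounds the tilt factor of $S_k$ near $q$. The interior estimates now prove the claim. The claim also holds with $J^-$ in place of $J^+$.

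It remains to show that $S$ is acausal, for then the claim applies at every point of $S\cap M$. Choose $p,q\in S$ with $q\in J^+(p)$ so that $t(q)-t(p)$ is as large as possible, and suppose that $p\ne q$. As $\cC$ is acausal, one of the two points is in $M$. Reversing time if necessary, let it be $q$. By maximality, $J^+(q)\cap S=\{q\}$, so $S$ is smooth and spacelike near $q$. But by Lemma \ref{l-causal}(ii), $S$ contains a causal curve from $p$ to $q$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-exist}]
\ \vskip .1cm
\noindent\underline{Step 1: Two normalizations.}
First we make $b_\pm$ constant. Put $s_\pm=t-b_\pm$. Choose $\delta>0$ so that the two sets $\{|s_\pm|\le\delta\}$ are disjoint and $ds_\pm$ is timelike on the corresponding set. Let $\phi$ be smooth and nondecreasing, with $\phi'>0$ exactly on $(-\delta,\delta)$. Let $\chi$ be smooth, vanish near the two barriers, and equal $1$ outside the sets $\{|s_\pm|<\delta/2\}$. For small $\e>0$, the function $\phi(s_+)+\phi(s_-)+\e\chi t$ has timelike differential, maps each vertical line diffeomorphically onto $\R$, and is constant on each barrier. We take it as the new $t$. The barriers are now level sets $t=t_\pm$, and we look for a solution in the slab $t_-<t<t_+$.

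Next, let $\vartheta:\R\to\R$ be smooth, equal to the identity on $[t_-,t_+]$, and constant near $\pm\infty$. Replace $\Omega$ and the coefficients of $\bar g$ at $(t,\xi)$ by their values at $(\vartheta(t),\xi)$. A causal curve with ends in the closed slab stays in it. So $\cC$ is still acausal, and neither the part of $\cW$ in the closed slab nor the barrier condition changes. The metric is now independent of $t$ for large $|t|$. As $X$ is compact and connected, all points with $|t|$ large lie in $J^+(\cC)\cup J^-(\cC)$. Thus $t$ is bounded on $\cW$.

\vskip .2cm
\noindent\underline{Step 2: A first slice.}
We have $\cI\subset J^+(\cC)\cup J^-(\cC)$. Hence the open sets $\cW$ and $\cW'=\cW\cap\{t_-<t<t_+\}$ are causally convex in $\ol M$, and so they are globally hyperbolic. Since $\cC$ is acausal, the closed sets
\[
J^+(\cC)\cup\{t\ge t_+\}\qquad\text{and}\qquad J^-(\cC)\cup\{t\le t_-\}
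\]
have no common point in $M$. Therefore each vertical line of $M$ meets $\cW'$ in a nonempty open interval.

By \cite{BeS}, $\cW'$ has a smooth spacelike Cauchy hypersurface. It meets each of these intervals exactly once, so it is the graph of a smooth function $u_0$ on the interior of $X$. The points of $\cI\setminus\cC$ are interior points of $J^+(\cC)\cup J^-(\cC)$. So $u_0$ extends continuously to $X$ with boundary value $f$. Its graph $\Sigma_0$ is a slice which spans $\cC$, and it is acausal.

\vskip .2cm
\noindent\underline{Step 3: Dirichlet problems.}
Exhaust the interior of $X$ by compact domains $X_k$ with smooth boundary. Let $S_k$ be the part of $\Sigma_0$ over $X_k$, and let $K$ be the closure in $M$ of its domain of dependence in $M$. Every inextendible timelike curve of $M$ through a point of $K$ meets $S_k$. In particular $K\subset\R\times X_k$.

We show that $K\subset\cW$. Suppose that $p\in K\cap J^+(\cC)$. On a causal curve from $\cC$ to $p$, choose a point after the last intersection with $\cI$ which does not lie over $X_k$. By Lemma \ref{l-causal}, it is strictly above $\Sigma_0$. A point $p'$ slightly below it is still above $\Sigma_0$, and is joined to $p$ by a timelike curve in $M$. This curve stays strictly above $\Sigma_0$. Extended vertically at both ends, it misses $S_k$, which is a contradiction. The case of $J^-(\cC)$ is the same. So $K$ is a compact subset of $\cW$, and it contains the domain of dependence of $S_k$ in $\cW$.

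Let $H^\circ$ be the mean curvature of the level sets of $t$. By hypothesis, $H^\circ<H$ on $K\cap\{t=t_+\}$ and $H^\circ>H$ on $K\cap\{t=t_-\}$. Since $K$ is compact, there is a smooth function $\Phi(t)$, equal to $H$ on $[t_-,t_+]$, such that
\[
\Phi>H^\circ\ \text{ on }K\cap\{t\ge t_+\},\qquad \Phi<H^\circ\ \text{ on }K\cap\{t\le t_-\}.
\]
Apply Theorem \ref{t-Dirichlet} in $\cW$. We obtain a graph $t=u_k$ over $X_k$ which lies in $K$, has mean curvature $\Phi$, and satisfies $u_k=u_0$ on $\p X_k$. At an interior maximum of $u_k$ we have $\Phi\le H^\circ$, so $u_k<t_+$. In the same way $u_k>t_-$. The graph therefore has mean curvature $H$ for the original metric.

Extend $u_k$ by $u_0$ outside $X_k$. Lemma \ref{l-compact}, applied to the original metric, gives the required slice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-foliation}]
(i) By Theorems \ref{t-exist} and \ref{t-unique}, for each $H$ there is a unique slice $\Sigma_H=\{t=u_H\}$ of mean curvature $H$ spanning $\cC$. In the interior, $u_H$ is strictly decreasing in $H$. In particular, the family is bounded for bounded $H$. By Lemma \ref{l-compact} and uniqueness, $u_H$ depends continuously on $H$. By Lemma \ref{l-causal}, $\Sigma_H\cap M\subset\cW$.

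Let $p\in\cW$. Choose $q\in\cW$ vertically above $p$, and let $d>0$ be the length of the segment between them. Suppose that $H<0$ and that $p$ is on or above $\Sigma_H$. The causal curves from $\Sigma_H$ to $q$ form a compact family. They avoid $\cI$, because $q\notin J^+(\cC)$. A longest one is a normal geodesic of length at least $d$, with no focal points before $q$. As in Hawking's singularity theorem, the Raychaudhuri equation gives $d\le1/|H|$.

So $p$ is below $\Sigma_H$ when $H$ is very negative. Likewise it is above $\Sigma_H$ when $H$ is large. Hence $p$ lies on exactly one $\Sigma_H$, and $H$ depends continuously on $p$. Since the slices are acausal and ordered, $-H$ increases strictly along causal curves.

(ii) The maximal slices exist by Theorem \ref{t-exist}, and they are strictly ordered by Theorem \ref{t-unique}. They depend continuously on $s$ by Lemma \ref{l-compact} and uniqueness. A continuous, strictly increasing family of graphs over an open interval of parameters fills an open set.
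\end{proof}

\begin{rem}\label{r-bh}
In the maximally extended Schwarzschild--anti-de Sitter spacetime of positive mass, with $n\ge3$, every acausal cut admits barriers for every $H$. Indeed, in null Kruskal coordinates $U,V$, the patch $\cW$ lies in a set $\{|U|,|V|<c\}$. As $r_0\to0$, the mean curvature of $\{r=r_0\}$ tends to $-\infty$ in the black hole and to $+\infty$ in the white hole. To obtain the barriers, follow these two hypersurfaces across the above set, and continue them outside it as spherically symmetric spacelike hypersurfaces which reach $\cI$. Thus every acausal cut, symmetric or not, is spanned by exactly one maximal slice, and its patch is foliated by CMC slices.
\end{rem}

\end{document}
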